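\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\DD}{\mathfrak{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Coends of subgroups of three-dimensional Poincar\'{e} duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algebraic core theorem for $FP_2$ subgroups of $PD3$ groups was proved in
\cite{KK}. We study subgroups which are only assumed to be finitely generated,
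and show that one which fixes a coend is a free product of surface groups and a
free group. We deduce that a finitely generated subgroup is $FP_2$ exactly when
it has countably many coends, and that every nontrivial finitely generated
subgroup of infinite index has a codimension one subgroup.
\end{abstract}

\section{Introduction}

This paper concerns the algebraic counterpart, for Poincar\'{e} duality groups
of dimension three, of the compact core theorem for $3$--manifolds. In
\cite{Scott}, Scott showed that a $3$--manifold with finitely generated
fundamental group contains a compact submanifold which carries this group. Thus
a finitely generated subgroup of a $3$--manifold group is finitely presented,
and the corresponding cover has finitely many ends. In \cite{KK}, Kapovich and
Kleiner considered a one-ended subgroup $H$ of infinite index in a $PD3$ group
$G$. Assuming that $H$ is of type $FP_2$, they showed that it is the ambient
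group of a $PD3$ pair, whose boundary groups are the stabilizers of the deep
components of the complement of a neighbourhood of $H$ in $G$. In particular
$H$ contains a closed surface group. The $FP_2$ hypothesis is the main obstacle
to using their theorem, as the subgroups which arise from splittings of $G$ are
known only to be finitely generated. Questions 11 and 14 in Hillman's list
\cite{Hillman} ask whether $G$ is almost coherent, meaning that all its finitely
generated subgroups are $FP_2$, and whether a one-ended finitely generated
subgroup of infinite index must have infinite abelianization and contain a
surface group.

The hypothesis has been removed in some cases. In \cite{HK}, Hillman and
Kochloukova dealt with finitely generated kernels of maps to $\Z$. If $\Q H$
embeds in a division ring, one can bound the rank of the relation module of
$H$, a method used by Jaikin-Zapirain and Linton \cite{JL} for one-relator
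groups, and by Fisher and Linton \cite{FL} for groups of homological dimension
one. Such embeddings exist for locally indicable groups \cite{JLA} and, by recent
work \cite{Hyp}, for torsion free subgroups of hyperbolic groups. They are not
known for subgroups of a general $PD3$ group. Bowditch's characterization of
surface groups \cite{Bowditch} starts from an invariant class in
$H^2(H;\Z H)$, and duality in $G$ does not directly supply one when $H$ is only
finitely generated.

We will make no assumption on $G$ or on the algebraic structure of $H$, and work
with the way $H$ separates $G$. A \textit{coend} of $H$ is a nested sequence of
deep components of the complements of larger and larger neighbourhoods of $H$.
The number of coends is the invariant $\tilde e(G,H)$ of Kropholler and Roller
\cite{KR}. Our main result, Theorem \ref{main}, says that if $H$ is finitely
generated and fixes a coend, then it is a free product of closed surface groups
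and a free group. This is what happens in a $3$--manifold when one boundary
component of the core carries the fundamental group, so that the core is a
compression body.

The theorem has three consequences. First, a finitely generated subgroup of
infinite index with finitely many coends is free or is a closed surface group.
Second, a finitely generated subgroup is $FP_2$ if and only if it has countably
many coends, and this holds if and only if the deep components eventually stop
dividing. This is a converse to the finiteness statement in \cite{KK}. Third,
every nontrivial finitely generated subgroup of infinite index in any $PD3$
group has a codimension one subgroup. We do not settle Questions 11 and 14 in
general. We answer them for subgroups with countably many coends, and the case
which remains is that of a subgroup with uncountably many.

The difficulty in the proof is that $H$ might resemble a surface with handles at
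every scale, each compressible only at a larger scale. Such handles would give
arbitrarily long triangular systems of vectors in a free $\Z H$--module of fixed
rank. We exclude these by an integrality theorem for ranks, which applies to
homomorphisms that vanish on second cohomology. Its proof is an infinite version
of Rosset's determinant argument for generic crossed products \cite{Rosset}, and
the flow which appears in it plays the part of the polarization in arguments of
Lieb--Schultz--Mattis type \cite{Oshikawa}. To produce suitable homomorphisms we
use the handles themselves. They make the finitely presented covers of $H$ so
large that the small cancellation theory of Hull \cite{Hull} and Minasyan and
Osin \cite{MO} provides a quotient in which the fundamental class dies.

In section \ref{prelim}, we describe coends and relate them to second homology.
In section \ref{ranks}, we prove two integrality results, and in section
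\ref{detected} we combine them to exclude handles. These two sections do not use
Poincar\'{e} duality. In section \ref{proof}, we prove Theorem \ref{main}, and
section \ref{applications} contains the three consequences. Section
\ref{questions} lists some questions. For background on $PD3$ groups, see
\cite{Hillman} and \cite{Wall}.

\section{Preliminaries}\label{prelim}

By a surface group we mean the fundamental group of a closed aspherical surface.
We will use the following standard facts. A finitely generated torsion free
group is a free product of one-ended groups and a free group, by the theorems of
Grushko and Stallings. Groups of cohomological dimension at most one are free. A
torsion free group which is virtually free, or virtually a surface group, is free
or a surface group respectively \cite{EL}. An $FP_2$ group $T$ with
$H^2(T;\Z T)\cong\Z$ is virtually a surface group \cite{Bowditch}.

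Let $G$ be an orientable $PD3$ group. It is torsion free and one-ended, and its
subgroups of infinite index have cohomological dimension at most two
\cite{Strebel}. Let $X$ be a Cayley graph of $G$ for a finite generating set.
Extend the chain complex of $X$ to a resolution $C_*$ of $\Z$ by finitely
generated free $\Z G$--modules. We give the basis elements positions in $G$,
equivariantly, so that chains and cochains have supports. Let $C^*$ be the
complex of finitely supported cochains. Duality gives equivariant chain homotopy
equivalences $p:C_*\to C^{3-*}$ and $p':C^{3-*}\to C_*$, inverse up to homotopy.
There is a constant $\rho$ such that, in the degrees we use, these maps, the
homotopies and the differentials move supports by at most $\rho$.

Let $H$ be a finitely generated subgroup of infinite index. A set is
\textit{$H$--finite} if it lies in finitely many $H$--orbits. Let $N_R(H)$ be the
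subgraph of $X$ spanned by the vertices within distance $R$ of $H$. We only
consider $R$ large enough for this to be connected. The group $H$ is $FP_2$ if
and only if, for one such $R$ or equivalently for all, there is $R'$ such that
every $1$--cycle in $N_R(H)$ bounds a $2$--chain supported in $N_{R'}(H)$.

The components of the subgraph spanned by the vertices outside $N_R(H)$ are the
\textit{components of level $R$}. They fall into finitely many $H$--orbits. If $D$
is one of them, with stabilizer $H_D$, then the frontier of $D$ is $H_D$--finite.
This frontier is coarsely connected, because $D$ and its complement are connected
and the cycles of $X$ are generated by loops of bounded length. Hence $H_D$ is
finitely generated. We call $D$ \textit{deep} if it is not $H$--finite. A deep
component contains deep components of every higher level.

\begin{definition}
A \emph{coend} of $H$ is a nested sequence $\ee=(\ee_R)$, where $\ee_R$ is a deep
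component of level $R$. We say that $\ee$ is \emph{almost fixed} if each $\ee_R$
has only finitely many translates under $H$.
\end{definition}

We say that a set contains $\ee$ if it contains some $\ee_R$. A coend of $H$
determines a coend of each finitely generated subgroup of $H$, and this is almost
fixed if the original one is. For subgroups of finite index this correspondence
is a bijection. On a component $D$, the distances to $H$ and to $H_D$ differ by a
bounded amount, so the coends of $H$ in $D$ are the same as those of $H_D$ in $D$.

Let $\Delta_R$ be the $H$--module of formal sums of deep components of level $R$
with total coefficient zero. For $R'>R$ there is a surjection
$\Delta_{R'}\to\Delta_R$. The following is the duality computation of \cite{KR},
with general coefficients.

\begin{lemma}\label{homology}
There is an isomorphism $H_2(H;M)\cong\varinjlim_R\Hom_H(\Delta_R,M)$, natural in
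the $H$--module $M$.
\end{lemma}

\begin{proof}
Shapiro's lemma and the map $p$ identify $H_2(H;M)$ with
$H^1(G;\Z G\otimes_HM)$. This is computed by equivariant $M$--valued cochains with
$H$--finite support. A $1$--cocycle of this kind is $\delta f$ for a function
$f:G\to M$ which is constant on each component of some level $R$. The differences
of the values of $f$ on the deep components define a homomorphism
$\varphi:\Delta_R\to M$. If $\varphi=0$, we can subtract a constant to make $f$
equivariant with $H$--finite support, and so the class is zero. The converse holds
after increasing $R$.

Given $\varphi$, fix a deep component $D_0$ and put $f=\varphi(D-D_0)$ on each deep
component $D$. Extend $f$ over the remaining $H$--finite set so that
$f(hx)=hf(x)+\varphi(hD_0-D_0)$. Then $\delta f$ represents $\varphi$.
\end{proof}

By naturality, the class corresponding to $\varphi$ is the image of a class with
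coefficients in the submodule $\varphi(\Delta_R)$. Also a free group has only one
coend, and a surface group has exactly two.

\begin{lemma}\label{indicable}
Let $D$ be a deep component which contains only one coend of $H$. If
$H^1(H_D;\Q)\neq0$, then $H^1(H;\Q)\neq0$.
\end{lemma}

\begin{proof}
Let $\varphi:H_D\to\Q$ be a homomorphism, and choose $f:G\to\Q$ with
$f(hx)=f(x)+\varphi(h)$ for $h\in H_D$. Let $\alpha$ be the $H$--invariant
$1$--cochain which equals $\delta f$ on the edges of $D$ and vanishes off the
translates of $D$. Then $\delta\alpha$ has $H$--finite support, so it defines a
class in $H^2(G;\Q[G/H])\cong H_1(H;\Q)$.

Suppose that $H^1(H;\Q)=0$. Then this class is zero, so we can alter $\alpha$ on an
$H$--finite set to obtain an invariant cocycle. This cocycle is the coboundary of an
$H$--invariant function $f'$. For large $R$, the difference $f-f'$ is constant on
the unique deep component of level $R$ in $D$. This component is $H_D$--invariant,
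so $\varphi=0$.
\end{proof}

\section{Integrality of ranks}\label{ranks}

We will say that a countable group $\Gamma$ has \textit{integral ranks} if every
matrix over $\C\Gamma$ has integer von Neumann rank. In this case $\Q\Gamma$
generates a division ring inside the algebra of affiliated operators; see
\cite{Linnell} and Lemma 10.39 of \cite{Luck}. Automorphisms of $\Gamma$ extend to
this division ring. A derivation is a map $d$ to a module such that
$d(gh)=d(g)+g\,d(h)$.

\begin{definition}
A surjection $\pi:\Gamma\to Q$ is \emph{one-dimensional} if there are a free
$\Z Q$--module $C$, a module map $\partial$ from $C$ to the augmentation ideal $I_Q$,
and a derivation $d:\Gamma\to C$, such that $\partial d(g)=\pi(g)-1$.
\end{definition}

This holds if $\pi^*$ vanishes on $H^2(Q;M)$ for every module $M$. For if $C\to I_Q$
is onto, the obstruction to finding $d$ is pulled back from $H^2(Q;\ker\partial)$.
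The property passes to the restriction $\Gamma_1\to\pi(\Gamma_1)=Q_1$ to a subgroup,
since $I_Q$ retracts onto $I_{Q_1}$ as a $Q_1$--module.

If $\Gamma$ is finitely generated, we can and will take $C=\Z E$, where $E$ is the
set of edges of a locally finite Cayley graph of $Q$. For $v\in Q$, let
$\epsilon_v(e)$ be the coefficient of $v$ in $\partial e$. Each orbit of edges enters
$v$ once and leaves it once, so
\begin{equation}\label{balance}
\sum_e\epsilon_v(e)\,a_e=0\quad\text{for every $Q$--invariant function $a$ on $E$.}
\end{equation}
In both of the next two proofs, a rank is the mean of a random local density
$\phi_v$. We find a random flow $m$ with invariant mean such that
$\phi_v-\sum_e\epsilon_v(e)m_e$ is a constant integer, and then apply
(\ref{balance}).

\begin{proposition}\label{hilbert}
Let $\Gamma$ be countable, and let $\pi:\Gamma\to Q$ be one-dimensional with kernel
$A$. Suppose that each nontrivial element of $A$ has non-zero image under some
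derivation $\Gamma\to\Z Q$. Then $\Gamma$ has integral ranks.
\end{proposition}

\begin{proof}
The hypotheses pass to subgroups, with $Q$ replaced by the image, so we may assume
that $\Gamma$ is finitely generated. Call $f:\Gamma\to\Z$ a \textit{coordinate} if it
is the coefficient of a fixed element of $Q$ in some derivation $\Gamma\to\Z Q$. Then
$f(ag)=f(a)+f(g)$ for $a\in A$. For fixed $h$, we have $f(gh)=f(g)$ outside finitely
many cosets $Ag$. By hypothesis $A$ is abelian, and the circles of characters
$\{x^f:|x|=1\}$ generate a dense subgroup of the dual group $\hat A$. The coefficient
$f_e$ of an edge $e$ in $d$ is a coordinate, and $\sum_e\epsilon_v(e)f_e$ differs by a
constant from the indicator function of $\pi^{-1}(v)$.

Let $z_j\in(\C\Gamma)^n$ be the rows of a matrix, and choose lifts $\tilde q$ of the
elements of $Q$. Express $\tilde qz_j$ in terms of these lifts with coefficients in
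$\C A$, and apply a character $\chi$. This gives a finitely supported vector
$y_{q,j}(\chi)$ in $\ell^2(Q)^n$. Let $\phi_v(\chi)$ be the trace of the diagonal block
at $v$ of the projection onto the closed span of these vectors. By the Fourier
transform on $A$, the rank of the matrix is $\int_{\hat A}\phi_1$.

Let $S$ be a finite family of coordinates, with a variable $x_f$ for each. Before
applying $\chi$, multiply the term $\tilde qh$ of $\tilde qz_j$ by
$\prod_fx_f^{f(\tilde qh)-f(\tilde q)}$. The resulting vectors $y_{q,j}(\chi,x)$ are
Laurent polynomials in $x$. When $x$ lies in the unit torus, they agree with the
vectors for the character $\chi_x=\chi\prod x_f^f$, up to scalars and one diagonal
unitary operator. For all but finitely many of the vectors, all the exponents are
zero. Let $V^-$ be the closed span of these, and let $W_x$ be the span of the
projections of the others to the orthogonal complement of $V^-$. For generic $x$, the
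Pl\"{u}cker vector of $W_x$ can be written as a vector $P(x)$ of Laurent polynomials
without common factor. This is unique up to a monomial. Let $\ell_f$ be the least
exponent of $x_f$ in $P$, and put
\[
\mu_f(x)=\operatorname{Re}\frac{\langle x_f\,\partial P/\partial x_f,\,P\rangle}
{\|P\|^2}-\ell_f .
\]
When $S$ consists of $f_e$ alone, we denote $\mu_{f_e}(1)$ by $m_e(\chi)$.

The function $m_e$ is integrable. To see this, take $S=\{f_e\}$. Then $\mu(x)$ is the
average, over unit vectors $u$, of $\sum\operatorname{Re}\,x/(x-a)$, where $a$ runs
over the non-zero roots of $\langle P,u\rangle$. The number of roots is bounded
independently of $\chi$, and each term has mean absolute value at most $1$ on the unit
circle. As $\mu(x)=m_e(\chi_x)$, this proves integrability. Left multiplication by
$\Gamma$ permutes all our constructions and preserves Haar measure, so $\int m_e$ is a
$Q$--invariant function of $e$.

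Now let $S$ contain the $f_e$ for all edges $e$ at the vertex $1$. The common zeros of
the entries of $P$ have codimension at least two. Hence on almost every coordinate
circle of the unit torus, $P$ restricts to a vector without common factor whose least
exponent is still $\ell_{f_e}$. Up to a monomial, this restriction is the wedge of a
constant vector with the Pl\"{u}cker vector which defines $m_e$, the two factors
spanning orthogonal subspaces. Thus $\mu_{f_e}(x)=m_e(\chi_x)$ for almost every $x$.

Let $\Lambda_t$ multiply the coordinates at the vertex $1$ by $t$. The substitution
$x_{f_e}\mapsto t^{\epsilon_1(e)}x_{f_e}$ changes each $y_{q,j}$ by $\Lambda_t$ and a
power of $t$. So $V^-$ is the sum of a subspace supported at $1$ and one supported
elsewhere, and the substitution changes $P$ into $t^k\Lambda_tP$ for some integer $k$.
Differentiating $\log\|P\|$ with respect to $\log t$ shows that
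\[
J(\chi_x),\qquad\text{where }\ J=\phi_1-\sum_e\epsilon_1(e)m_e ,
\]
is an integer which is the same for almost all $x$. As $S$ may contain any further
coordinate, $J$ is invariant almost everywhere under a dense subgroup of $\hat A$. Hence
it is a constant integer, and (\ref{balance}) gives $\int\phi_1=J$.
\end{proof}

Next we allow the kernel to be any group with integral ranks. The conclusion we need
is the following weak form of integrality. A \textit{staircase} of length $k$ and width
$n$ over a ring consists of rows $z_1,\dots,z_k$ and columns $c_1,\dots,c_k$, each with
$n$ entries, such that $z_jc_i=0$ for $j<i$ and $z_ic_i\neq0$.

\begin{proposition}\label{ultrametric}
Let $\Pi\to\Gamma\to Q$ be surjections whose composite is one-dimensional, where $\Pi$
is finitely generated and $Q$ is infinite. Suppose that the kernel of $\Gamma\to Q$ has
integral ranks. If a staircase over $\Z\Pi$ maps to a staircase over $\Z\Gamma$, then
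its length is at most its width.
\end{proposition}

We will replace Hilbert space by an ultrametric space, so we first recall some linear
algebra. Let $W$ be a finite dimensional ultrametric normed space over a complete valued
division ring. The \textit{volume} $\vol(b)$ of an independent sequence $b$ is the
product of the distances from each term to the span of its predecessors. If $W$ has an
orthogonal basis, Gaussian elimination shows that $\vol(b)$ is the largest absolute
value of the Dieudonn\'{e} determinant of a maximal minor of $b$, each minor being
weighted by the norms of the corresponding basis vectors. Every norm can be approximated
within any factor $1+\varepsilon$ by one with an orthogonal basis. So a change of basis
multiplies volume by the absolute value of its determinant, and volume is multiplicative
in exact sequences.

If we adjoin a central variable $x$ with $|x|=e^w$, norms extend by
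$\|\sum y_ix^i\|=\max\|y_i\|e^{iw}$, and this extension commutes with taking quotients.
Suppose that the terms of $b$ are Laurent polynomials in $x$. Row reduction represents
each minor by a Laurent polynomial. It follows that $\log\vol(b)$ is a convex function of
$w$ whose slope at $-\infty$ is an integer. Its slopes are bounded in terms of the length
of $b$ and the degrees, since volume is at most the product of the norms.

\begin{proof}[Proof of Proposition \ref{ultrametric}]
Let $\mathcal D$ be the countable division ring generated by the rational group ring of
the kernel of $\Gamma\to Q$. Then $\Q\Gamma$ embeds in a crossed product $\mathcal D*Q$.
Let $\mathcal L$ be the division ring of rational functions over $\mathcal D$ in central
variables $x_e$, for $e\in E$. Letting $Q$ permute the variables, we obtain a crossed
product $\mathcal L*Q=\bigoplus_q\mathcal Lu_q$ and a ring homomorphism
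\[
\theta:\Z\Pi\to\mathcal L*Q,\qquad\theta(g)=x^{d(g)}\bar g,
\]
where $\bar g$ is the image of $g$ in $\Gamma$. Setting all $x_e=1$ shows that the image
of our staircase $(z_j,c_i)$ under $\theta$ is a staircase. Let $n$ be its width.

Choose $w\in\R^E$ with independent standard Gaussian coordinates. Give $\mathcal L$ the
absolute value with $|\sum\alpha_mx^m|=\max_{\alpha_m\neq0}e^{\langle w,m\rangle}$. For a
complete valued division ring $K$, let $c_0(K)$ be the space of null families indexed by
$Q\times\{1,\dots,n\}$, with the supremum norm. We call the first index the
\textit{site}. Fix $k$, and consider the vectors $y_{q,j}=u_q\theta(z_j)$ with $q\in Q$
and $j\leq k$. Let $V$ be their closed span over the completion of $\mathcal L$. Each
variable occurs in a bounded number of these vectors, with bounded degree. Further
\begin{equation}\label{homog}
\partial m=q'-q\quad\text{if $x^m$ occurs in $y_{q,j}$ at the site $q'$.}
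\end{equation}

\textit{The density.} For a finite set $Y\subset Q$ and $s\in\R^Y$, define a new norm by
weighting the coordinates at each $v\in Y$ by $e^{s_v}$. It agrees with the old norm on
the subspace $V_Y$ of vectors in $V$ which vanish on $Y$. Let $\psi_Y(s)$ be the logarithm
of the ratio of the new volume to the old one on $V/V_Y$. This is the limit of the same
quantity for the spans of finitely many of the $y_{q,j}$. Hence $\psi_Y$ is convex with
slopes in $[0,n]$, and increasing $k$ adds to it a function which is non-decreasing in
each variable. Let $\phi_v(w)$ be the right derivative of $\psi_{\{v\}}$ at $0$.

\textit{The flow.} For a finite set $S\subset E$, let $K_S$ be the completion of the
division ring generated by $\mathcal D$ and the $x_e$ with $e\notin S$. Let
$V^-\subset c_0(K_S)$ be the closed span of those $y_{q,j}$ which involve no variable from
$S$. The finitely many other vectors generate a module $\mathcal M_S$ over the ring
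$\Lambda=K_S[x_e^{\pm1}:e\in S]$. It lies in $\Lambda\otimes W$ for a finite dimensional
subspace $W$ of $c_0(K_S)/V^-$. None of this depends on the coordinates $w_S$ of $w$ in
$S$.

Finitely generated $\Lambda$--modules have finite free resolutions. Choose a based one for
$\mathcal M_S$, and choose a maximal independent sequence $b$ in $\mathcal M_S$. Over the
division ring of fractions of $\Lambda$, these form a based acyclic complex. Let $\tau$ be
its torsion, with the sign convention which makes
\[
\Phi_S(w_S)=\log\vol(b)+\log|\tau|
\]
independent of $b$. This function is Lipschitz, and its slope $\ell_e$ as $w_e\to-\infty$
is an integer. Being Lipschitz, it has the same slope $\ell_e$ for all values of the other
coordinates in $S$.

Suppose that $S=\{e\}$. Then $\Lambda$ is Euclidean and $\mathcal M_S$ is free. If $b$ is a
basis, then $\tau$ is a unit of $\Lambda$, so $\Phi_S$ differs from the convex function
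$\log\vol(b)$ by an affine function. Let $m_e(w)$ be the right derivative of $\Phi_S$ minus
$\ell_e$. It does not depend on the resolution. If instead we take $b$ among the $y_{q,j}$,
then $\log\vol(b)$ has bounded slopes and is the sum of $\Phi_S$ and a convex function. Hence
$m_e$ is bounded. The functions $m_e$ and $\phi_v$ are Borel, as they are computed from
countable infima by Gaussian elimination and Euclid's algorithm. Left multiplication by
$u_q$ carries the construction for $w$ isometrically to that for $qw$, so their means are
$Q$--invariant.

For general $S$ and $e\in S$, make the flat extension of scalars from $\Lambda$ to
$K_{\{e\}}[x_e^{\pm1}]$. Then $\mathcal M_S$ becomes an extension of $\mathcal M_{\{e\}}$ by
the span of those of its generators which do not involve $x_e$. The volume of a constant
basis of this span is independent of $w_e$, and $\tau$ is again a unit if we use a basis of
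the whole module. Therefore
\begin{equation}\label{gradient}
\partial\Phi_S/\partial w_e=m_e+\ell_e\quad\text{almost everywhere.}
\end{equation}

\textit{The relation between them.} Let $S$ contain all edges which meet $Y$. Give the
monomial $x^m$ at the site $q'$ the degree $(\partial m-q')|_Y\in\Z^Y$. By (\ref{homog}),
every $y_{q,j}$ is homogeneous. Thus $V^-$ is the orthogonal sum of subspaces supported at
the sites $v\in Y$, of dimensions $k_v$ say, and one supported off $Y$. Also $\mathcal M_S$
is a graded module. As $Q$ is infinite, $\Lambda$ contains monomials of every degree. So
$\mathcal M_S$ is induced from its part of degree zero, and we may choose $b$ and the
resolution in degree zero.

For $s\in\R^Y$, let $\delta s\in\R^S$ have coordinates $\sum_v\epsilon_v(e)s_v$. Replacing
$w$ by $w+\delta s$ leaves $|\tau|$ unchanged. By the formula in terms of minors, applied to
homogeneous bases of $W$, it changes $\vol(b)$ exactly as does weighting the sites by
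$e^{s_v}$. As $b$ is a basis of $V$ modulo the closed span of $V^-$, we obtain
\[
\psi_Y(s)=\Phi_S(w_S+\delta s)-\Phi_S(w_S)+\sum_{v\in Y}k_vs_v .
\]
With (\ref{gradient}), this has two consequences. First, for almost all $w$ and $s$,
\begin{equation}\label{shift}
\partial\psi_Y/\partial s_v\,(s)=\phi_v(w+\delta s).
\end{equation}
Second, $\phi_v-\sum_e\epsilon_v(e)m_e$ is almost surely an integer which does not depend on
$w_S$. As $S$ can be arbitrarily large, Kolmogorov's zero-one law shows that it is a
constant. By (\ref{balance}), the mean of $\phi_v$ is an integer $r_k$. It is independent of
$v$, and $0=r_0\leq r_1\leq\dots\leq n$.

It remains to show that $r_k<r_{k+1}$. Otherwise the densities for $k$ and $k+1$ agree almost
surely. By (\ref{shift}), so do the functions $\psi_Y$ for every $Y$. As $t\to+\infty$, the
slope of $\psi_Y(t,\dots,t)$ tends to the dimension of $V/V_Y$. Hence the two spaces $V$ have
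the same restriction to every finite set of sites. But a suitable coefficient of
$y\,\theta(c_{k+1})$ is a linear function of finitely many coordinates of $y$, which vanishes
on the smaller space and not on the larger. This is a contradiction.
\end{proof}

\section{Detected subgroups}\label{detected}

Let $H=F/N$, where $F$ is free of finite rank. For a finite set $\mathcal R\subset N$, we call
$F/\langle\langle\mathcal R\rangle\rangle$ an \textit{approximant} of $H$. The group $H$ is the
direct limit of its approximants. A derivation $F\to\Z H$ restricts to a module map on the
relation module $N/[N,N]$. If it vanishes on $\mathcal R$, it descends to the approximant.

\begin{definition}
Let $T$ be a finitely generated subgroup of $H$, and let $F_T$ be a finitely generated
subgroup of $F$ which maps onto $T$. We say that $T$ is \emph{detected in $H$} if, for every
finite $\mathcal R\subset N$, some derivation $F\to\Z H$ vanishes on $\mathcal R$ but not on
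$F_T\cap N$.
\end{definition}

This does not depend on the choice of $F_T$, as any two choices have the same image in all
large approximants. If some subgroup is detected in $H$, then $H$ is detected in itself, and so
is not $FP_2$. One can think of these derivations as the co-cores of the handles mentioned in
the introduction.

\begin{lemma}\label{quotient}
Let $B$ be a finitely presented group which maps onto a torsion free group $H$. Let
$B_1,\dots,B_k$ be subgroups with infinite image in $H$. Suppose that each $B_j$ contains an
element $b_j$ of the kernel on which some derivation $B\to\Z H$ is non-zero. Let $Z$ be an
abelian group, and let $\sigma\in H_2(B;Z)$. Then $B$ has an infinite quotient $Q$ such that
every $B_j$ maps onto $Q$, and $\sigma$ maps to zero in $H_2(Q;Z)$.
\end{lemma}

\begin{proof}
A generic integer combination of the given derivations is a single derivation $c$ with
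$c(b_j)\neq0$ for all $j$. It defines a homomorphism $B\to\Z\wr H$. As $B$ is finitely
presented, this lifts to $\mathbb A\rtimes H$, where $\mathbb A$ is a right-angled Artin group
of the following form. It has generators $a_h$ for $h\in H$, and $a_h$ commutes with $a_{h'}$
when $h^{-1}h'$ lies in a finite symmetric set $\Sigma$ not containing $1$.

Embed $H$ in a torsion free acyclic group $H^+$. The construction of \cite{BDH} does this by
direct products, HNN extensions and unions. Let $\mathbb A^+$ be the right-angled Artin group
with generators $x_h,y_h$ for $h\in H^+$, in which the generators at $h$ commute with those at
$h'$ when $h^{-1}h'\in\Sigma$. Sending $a_h$ to $[x_h,y_h]$ gives homomorphisms
\[
B\to\mathbb A\rtimes H\to W=\mathbb A^+\rtimes H^+ .
\]
As $H_1(\mathbb A;Z)$ is an induced module, $H_2(\mathbb A\rtimes H;Z)$ is generated by the
images of $H_2(H;Z)$ and of the tori in $\mathbb A$. The former dies in $H^+$, and each torus
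dies in a product of two free groups. Hence $\sigma$ dies in some finitely generated subgroup
$W_0$ of $W$ which contains the image of $B$. Note that $W$ is torsion free.

Next we find loxodromic elements in the $B_j$. Let $h$ lie in the support of $c(b_j)$. For
$b\in B_j$ with image $t\in H$, let $g\in\mathbb A^+$ be the image of $b_j\,bb_jb^{-1}$. For all
but finitely many $t$, the element $c(b_j)+tc(b_j)$ has non-zero coefficients at $h$ and $th$.
Then $g$ has nontrivial image under the retractions to $\langle x_h,y_h\rangle$ and
$\langle x_{th},y_{th}\rangle$, so its cyclically reduced form contains letters at both $h$ and
$th$. We choose $t$ so that $h^{-1}th\notin\{1\}\cup\Sigma\cup\Sigma^2$. Then these two letters
do not commute, and no generator commutes with both.

The group $W$ acts on the universal cover of the Salvetti complex of $\mathbb A^+$, and hence on
its contact graph, which is hyperbolic \cite{Hagen}. We claim that $g$ is a loxodromic WPD
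element for this action. The argument is that of Genevois \cite{Genevois}. Let $J$ be a
hyperplane which crosses an axis of $g$ and is labelled by the letter at $h$. The hyperplanes
$J_i=g^iJ$ form a chain, and consecutive ones are separated by a hyperplane labelled by the
letter at $th$. So no hyperplane crosses two of the $J_i$. Give a hyperplane the position $i$ if
it equals or crosses $J_i$, and the position $i+\frac12$ if it lies between $J_i$ and $J_{i+1}$.
Adjacent vertices of the contact graph have positions differing by at most $1$, so $g$ is
loxodromic.

An element of $W$ which stabilizes $J_0$ and $J_1$ preserves their label, so it lies in
$\mathbb A^+$. It fixes the projection of the carrier of $J_1$ to that of $J_0$, which is a single
vertex, so it is trivial. If $u$ moves $J_{-i}$ and $J_i$ by less than $i-2$, then $u^{-1}J_0$ and
$u^{-1}J_1$ are among the finitely many hyperplanes which separate $J_{-i}$ from $J_i$. So there
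are only finitely many such $u$, which proves the claim.

Up to translation, the set of indices in the cyclically reduced form of $g$ is unchanged by
conjugating or taking powers. By varying $t$, we can make its diameter arbitrarily large. Thus we
can choose two such elements $g_j,g_j'$ in the image of each $B_j$, so that no two of these $2k$
elements have conjugate non-zero powers. By Theorem 6.8 of \cite{DGO}, their maximal virtually
cyclic subgroups form a hyperbolically embedded family in $W_0$. These subgroups intersect
trivially in pairs. By Corollary 4.27 of \cite{DGO}, the relative generating set may be taken to
contain a finite generating set of $W_0$.

For each generator $\omega$ of $W_0$ and each $j$, impose a relation
\[
\omega\,g_j^{p_1}(g_j')^{q_1}\cdots g_j^{p_r}(g_j')^{q_r}=1 .
\]
Proposition 3.3 of \cite{MO} says that there is $r$ such that, if all the exponents in all the
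relations are distinct and sufficiently large, then the hyperbolically embedded subgroups inject
into the quotient. So the quotient $Q$ is infinite. The relations make every $B_j$ map onto it,
and $\sigma$ dies in $Q$ because it dies in $W_0$.
\end{proof}

We also need a way to recognize the classes in $H^2$ which vanish on an approximant $\Pi$. Let $Y$
be the presentation complex of $\Pi$, so that $H^2(\Pi;M)$ injects into $H^2(Y;M)$. For a quotient
$B$ of $\Pi$, let $\DD_B$ be the second compactly supported cohomology group of the corresponding
cover of $Y$. For any $B$--module $M$, we have $H^2(Y;M)=(M\otimes\DD_B)_B$. Let $e^*$ denote the
class dual to a $2$--cell $e$. Summing $e\otimes e^*$ over the $2$--cells of $Y$ gives a cycle, and
hence a class $\tau_B\in H_2(B;\DD_B)$. Directly from the definitions, and up to sign,
\begin{equation}\label{taut}
u|_Y=u\cap\tau_B\qquad\text{for all }u\in H^2(B;M).
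\end{equation}

\begin{proposition}\label{nohandles}
Let $H$ be finitely generated and torsion free. Suppose that for every module $M$, each class in
$H_2(H;M)$ comes from a submodule generated by finitely many elements, each of which is fixed by
a subgroup detected in $H$. Then $H$ is not detected in itself.
\end{proposition}

\begin{proof}
Suppose that it is, and let $n$ be the rank of $F$. Inductively, choose derivations $c_i:F\to\Z H$
and elements $r_i\in N$, for $1\leq i\leq n+1$, so that $c_i(r_j)=0$ for $j<i$ and $c_i(r_i)\neq0$.
The rows of Fox derivatives of the $r_j$, and the columns of values of the $c_i$ on the generators,
form a staircase over $\Z H$ of length $n+1$ and width $n$. It lifts to a staircase over $\Z\Pi$
for some approximant $\Pi$. Let $Y$ be the presentation complex of $\Pi$.

By hypothesis, $\tau_H$ comes from a submodule of $\DD_H$ generated by finitely many elements
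$\kappa_j$, each fixed by a detected subgroup $T_j$. By adding the element $0$, fixed by $H$, we may
assume that there is at least one. Homology commutes with direct limits. So for a large approximant
$B$, which is a quotient of $\Pi$, the following hold. Each $\kappa_j$ lifts to an element of
$\DD_B$ fixed by the image $B_j$ of $F_{T_j}$. These lifts generate a submodule $\Delta$, and
$\tau_B$ is the image of a class $\sigma\in H_2(B;\Delta)$.

Let $Z=\Delta_B$ be the group of coinvariants. Apply Lemma \ref{quotient} to the image of $\sigma$ in
$H_2(B;Z)$, to obtain an infinite quotient $Q$ of $B$. Let $L$ and $L'$ be the kernels of $\Pi\to Q$
and $B\to Q$ respectively.

First we show that $\Pi\to Q$ is one-dimensional. As each $B_j$ maps onto $Q$, the $Q$--module
$\Delta_{L'}$ is generated by fixed elements, so it equals $Z$. For a $Q$--module $M$, we therefore
have $(M\otimes\Delta)_B=(M\otimes Z)_Q$. The cap product of $\sigma$ with a class from $H^2(Q;M)$ can
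thus be computed in $Q$, where it is zero. By (\ref{taut}), the class vanishes on $\Pi$.

Next we show that $L\to L'$ is one-dimensional. Let $M$ be an $L'$--module, and let
$M'=\prod_{q\in Q}M_q$ be the coinduced $B$--module. The finitely generated group $B_j$ acts
transitively on the infinite set $Q$. In the resulting Cayley graph, choose a ray from each vertex
to infinity so that each edge is used by finitely many rays. Moving each component of an element of
$M'$ along its ray shows that $M'_{B_j}=0$. Now $(M'\otimes\Delta)_B$ is a quotient of
$\bigoplus_jM'_{B_j}$, so it is zero. By (\ref{taut}), the map $H^2(B;M')\to H^2(\Pi;M')$ is zero. By
Shapiro's lemma, this is the map $H^2(L';M)\to H^2(L;M)$.

Let $L_0$ consist of the elements in the kernel of $L\to L'$ on which all derivations $L\to\Z L'$
vanish. This is a normal subgroup of $\Pi$. The map $L/L_0\to L'$ satisfies the hypotheses of
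Proposition \ref{hilbert}, so $L/L_0$ has integral ranks. The group $\Gamma=\Pi/L_0$ maps onto $H$, so
our staircase remains a staircase over $\Z\Gamma$. This contradicts Proposition \ref{ultrametric}.
\end{proof}

\section{Proof of the main result}\label{proof}

In this section, we prove the following theorem.

\begin{theorem}[Main result]\label{main}
Let $H$ be a finitely generated subgroup of infinite index in a $PD3$ group $G$. If $H$ has an almost
fixed coend, then $H$ is a free product of finitely many surface groups and a free group.
\end{theorem}

\begin{remark}\label{orientable}
We may assume that $G$ is orientable. For suppose that a subgroup $H_0$ of finite index in $H$ is such
a free product, and let $T$ be a one-ended free factor of $H$. By the Kurosh theorem, $T\cap H_0$ is a
surface group, and hence so is $T$.
\end{remark}

We begin with the case of few coends.

\begin{lemma}\label{two}
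Let $T$ be a finitely generated subgroup of infinite index in $G$. If $T$ has one coend, it is free. If
it has two, it is a surface group.
\end{lemma}

\begin{proof}
We may pass to a subgroup of finite index, so we assume that $T$ fixes its coends. For large $R$, the
module $\Delta_R$ is $0$ or the trivial module $\Z$. By Lemma \ref{homology}, there is
$\sigma\in H_2(T;\Z)$ such that each class in $H_2(T;M)$ is the image of $\sigma$ under a module map
$\Z\to M$. If $T$ were detected in itself, it would satisfy the hypothesis of Proposition
\ref{nohandles}, which is absurd.

Write $T=F/N$. There is therefore a finite set $\mathcal R_0\subset N$ such that every derivation
$F\to\Z T$ which vanishes on $\mathcal R_0$ vanishes on $N$. Enlarge $\mathcal R_0$ so that $\sigma$ is
represented by a cycle in its presentation complex. The relation module $P=N/[N,N]$ is projective, as
$T$ has cohomological dimension at most two. If $P$ is not finitely generated, embed it as a summand of
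a free module. Some coordinate is then a non-zero map $\xi:P\to\Z T$ which vanishes on $\mathcal R_0$.

The class $u\in H^2(T;\Z T)$ of $\xi$ satisfies $u\cap\sigma=0$. Let $Y$ be the presentation complex of
any finite set $\mathcal R\supset\mathcal R_0$. The associated class $\tau_T$ is an image of $\sigma$, so
$u|_Y=0$ by (\ref{taut}). This means that $\xi$ agrees on $\mathcal R$ with a derivation. That derivation
vanishes on $\mathcal R_0$, and hence on $N$. As $\mathcal R$ was arbitrary, $\xi=0$, a contradiction.

Thus $T$ is $FP_2$, and so $H_2(T;M)\cong\Hom_T(H^2(T;\Z T),M)$ naturally in $M$. By Lemma
\ref{homology}, the group $H^2(T;\Z T)$ is $0$ if $T$ has one coend, and is $\Z$ if it has two. In the
first case $T$ has cohomological dimension at most one, and in the second it is a surface group.
\end{proof}

The next lemma is where the almost fixed coend is used. The idea is to push the relations of a subgroup
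far out into this coend. If they fail to link the subgroup, then its whole $2$--skeleton can be pushed
there.

\begin{lemma}\label{push}
Let $H$ be as in Theorem \ref{main}, and let $T$ be a finitely generated one-ended subgroup of $H$. Then
either $T$ is detected in $H$, or $T$ is a surface group.
\end{lemma}

\begin{proof}
Let $\ee$ be an almost fixed coend of $H$, and suppose that $T$ is not detected. Write $H=F/N$, and choose
a finite set $\mathcal R\subset N$ such that every derivation $F\to\Z H$ which vanishes on $\mathcal R$
vanishes on $F_T\cap N$. Represent the generators of $F$ by edge paths in $X$, so that each $g\in F$ gives
a path $\gamma_g$ starting at $1$. Fix a large number $R$, and let $U$ be the component of level $R$ for
$T$ which contains $\ee_R$.

We claim that for large $R'$, every $1$--cycle $z$ in $\ee_{R'}$ bounds a $2$--chain supported in $U$.
Write $z=\partial y$, and let $c=p(y)$. This is a finitely supported $1$--cochain, and $\delta c=\pm p(z)$
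is supported outside $N_{R'-\rho}(H)$. Thus $c$ vanishes on every cycle which bounds in
$N_{R'-2\rho}(H)$. The formula
\[
g\mapsto\sum_{h\in H}c(h^{-1}\gamma_g)\,h
\]
defines a derivation $F\to\Z H$, which vanishes on $\mathcal R$ if $R'$ is large. Hence $c$ vanishes on all
$T$--translates of the loops $\gamma_r$ with $r\in F_T\cap N$. Every cycle in $N_{R+4\rho}(T)$ is homologous
to a sum of such loops, within a neighbourhood of $T$ which depends only on $R$. So for large $R'$, the
cochain $c$ vanishes on all cycles in $N_{R+4\rho}(T)$.

It follows that $c=\delta f$ on this graph, for some function $f$. The graph is one-ended and $c$ has finite
support, so we may take $f$ to have finite support. The $2$--chain $p'(c-\delta f)$ is then supported outside
$N_{R+2\rho}(T)$. Its boundary is $\pm p'p(z)$, which is homologous to $\pm z$ within a bounded distance of
$z$. Thus $z$ bounds a chain supported outside $N_{R+2\rho}(T)$, and the part of this chain in $U$ has
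boundary $z$. This proves the claim.

The stabilizer $T'$ of $\ee_{R'}$ in $T$ has finite index. By the claim, there is an equivariant chain map
from a free resolution for $T'$ to $C_*$ whose image is supported in $\ee_{R'}$ in degrees $0$ and $1$, and in
$U$ in degree $2$. Hence every class in $H_2(T';M)$, for any $M$, is represented by a cycle supported in $U$.
The dual cocycle is supported in the component $U^+$ of level $R-2\rho$ for $T$ which contains $U$. The
complement of $U^+$ is connected, so the function which integrates this cocycle takes the same value on all
coends outside $U^+$. By Lemma \ref{homology}, such functions separate coends. So at most one coend of $T$ lies
outside $U^+$. As $R$ was arbitrary, $T$ has at most two coends, and Lemma \ref{two} applies.
\end{proof}

\begin{lemma}\label{generators}
Let $H$ be as in Theorem \ref{main}. Then $\Delta_R$ is generated by finitely many elements, each of which is
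fixed by a finitely generated one-ended subgroup.
\end{lemma}

\begin{proof}
Let $\ee$ be an almost fixed coend. The module $\Delta_R$ is generated by finitely many elements $D-\ee_R$ with
$D\neq\ee_R$. Such an element is fixed by a subgroup of finite index in $H_D$. This subgroup has a coend in $D$
and another in $\ee_R$. So it is not free, and it has a one-ended free factor.
\end{proof}

\begin{lemma}\label{alternative}
Let $H$ be as in Theorem \ref{main}. If $H$ is nontrivial, then $H^1(H;\Q)\neq0$.
\end{lemma}

\begin{proof}
Suppose first that $H$ contains no surface group. By Lemma \ref{push}, all its finitely generated one-ended
subgroups are detected in $H$. By Lemmas \ref{homology} and \ref{generators}, the hypothesis of Proposition
\ref{nohandles} holds. So no subgroup is detected in $H$. Hence $H$ has no one-ended free factor, and is free.

Now suppose that $H$ contains a surface group $T$. We may assume that $T$ fixes its two coends. Let $\ee$ be an
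almost fixed coend of $H$, and let $D$ be a deep component for $T$, of some level $R_0$, which is disjoint from
$\ee_{R_0}$. It contains just one coend of $T$. The stabilizer of $\ee_{R_0}$ has finite index in $H$, so $H$ lies
within a bounded distance of $\ee_{R_0}$. Hence for each $R$, the set $D\cap N_R(H)$ lies within a bounded distance
of the frontier of $D$, and so is $T$--finite.

It follows that for $R\geq R_0$, the set $D$ contains exactly one deep component $D'$ of level $R$ for $H$, and
that $D'$ contains only one coend of $H$. This component is $T$--invariant and its frontier is $T$--finite. So $T$
has finite index in $H_{D'}$, which is therefore a surface group. Lemma \ref{indicable} completes the proof.
\end{proof}

We can now put these lemmas together.

\begin{proof}[Proof of Theorem \ref{main}]
Every finitely generated subgroup of $H$ has an almost fixed coend. By Lemma \ref{alternative}, the group $H$ is
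locally indicable. Hence $\Q H$ embeds in a division ring $\mathcal D$, by \cite{JLA}. A nontrivial element of $H$
fixes no non-zero element of $\mathcal D$, so Lemmas \ref{homology} and \ref{generators} give
$H_2(H;\mathcal D)=0$.

We now argue as in \cite{JL}. Let $P$ be the relation module of $H$ for a finite generating set. It is projective,
and the vanishing of $H_2$ shows that $P\otimes_H\mathcal D$ is finite dimensional. Embed $P$ as a summand of a free
module. All but finitely many coordinates vanish on $P\otimes_H\mathcal D$, and hence on $P$. So $P$ is finitely
generated, and $H$ is $FP_2$.

Let $T$ be a one-ended free factor of $H$. It is $FP_2$, so it is not detected in itself. It has an almost fixed
coend, so we may apply Lemma \ref{push} with $T$ in place of $H$. Thus $T$ is a surface group, as required.
\end{proof}

\section{Applications}\label{applications}

Throughout this section, $H$ is a finitely generated subgroup of infinite index in a $PD3$ group $G$. All the
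statements are unaffected by passing to subgroups of finite index, so we assume that $G$ is orientable. Our first
application is a converse to the Jordan separation theorem for surface subgroups.

\begin{theorem}\label{finite}
If $H$ has finitely many coends, then either it has one and is free, or it has two and is a surface group.
\end{theorem}

\begin{proof}
We may assume that $H$ fixes each of its $k$ coends. By Lemma \ref{two}, it suffices to show that $k\leq2$. If
$k\geq2$, then $H$ is not free, so by Theorem \ref{main} it has a surface group $T$ as a free factor. For
$M=\mathbb F_2[H/T]$, we have $H_2(H;M)=H_2(T;\mathbb F_2)\neq0$. By Lemma \ref{homology}, this group equals
$(M^H)^{k-1}$. So $T$ has finite index in $H$, and $k=2$.
\end{proof}

Next we determine exactly which subgroups are covered by the algebraic core theorem. For one-ended $H$, the
implication from 1) to 2) below is part of the work of Kapovich and Kleiner \cite{KK}.

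\begin{theorem}\label{core}
The following conditions are equivalent.
\begin{enumerate}
\item $H$ is $FP_2$.
\item For some $R$, each deep component of level $R$ contains only one coend.
\item $H$ has only countably many coends.
\end{enumerate}
If they hold and $H$ is not free, then $H$ has infinite abelianization and contains a surface group.
\end{theorem}

\begin{proof}
Suppose 1). Then the functor $H_2(H;-)$ is represented by $\DD=H^2(H;\Z H)$. By Lemma \ref{homology}, the identity
of $\DD$ corresponds to a map $\Delta_R\to\DD$ for some $R$. For $R'>R$, naturality shows that the identity of
$\Delta_{R'}$ factors through $\Delta_{R'}\to\Delta_R\to\DD$. So $\Delta_{R'}\to\Delta_R$ is injective, which gives
2). Clearly 2) implies 3).

Suppose 2). For each deep component $D$ of level $R$, the group $H_D$ fixes a coend, so it is $FP_2$ by Theorem
\ref{main}. A $1$--cycle $z$ in $N_R(H)$ bounds a $2$--chain. The part of this chain in $D$ has as its boundary a
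cycle within a bounded distance of the frontier of $D$. As this frontier is $H_D$--finite, that cycle bounds within
a bounded distance of the frontier. The bounds are uniform, as there are finitely many orbits of components. So $z$
bounds in a neighbourhood of $H$ which does not depend on $z$, and 1) holds.

Suppose 3). The coends form a complete metrizable space, whose basic open sets are given by the deep components.
Suppose that some coend is not isolated. The non-isolated coends form a countable closed set, which has an isolated
point $\ee$ by Baire's theorem. Let $D$ be a component whose only non-isolated coend is $\ee$. Then $H_D$ fixes
$\ee$, so it is $FP_2$ by Theorem \ref{main}. As 1) implies 2), all coends of $H_D$ are isolated. But the coends of
$H$ in $D$ are those of $H_D$, which is a contradiction. So all coends of $H$ are isolated. There are finitely many
orbits of components at each level, so K\"{o}nig's lemma gives 2).

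Finally, suppose that the conditions hold and $H$ is not free. By Lemma \ref{two}, it has at least two coends. Let
$D$ be a deep component as in 2). Then $H_D$ has at least two coends, so it is not free. By Theorem \ref{main}, it has
a surface group as a free factor, and Lemma \ref{indicable} gives $H^1(H;\Q)\neq0$.
\end{proof}

Our last application has no hypothesis on the coends. Recall that a subgroup $J$ of $H$ has \textit{codimension one}
if the coset graph $J\backslash H$ has more than one end. The kernel of a surjection to $\Z$ is an example, so the
following is a weak form of a positive answer to the first part of Question 14 of \cite{Hillman}.

\begin{theorem}\label{codim}
If $H$ is nontrivial, then it has a codimension one subgroup.
\end{theorem}

\begin{proof}
If $H$ has an almost fixed coend, it maps onto $\Z$ by Lemma \ref{alternative}. Otherwise there is a deep component
$D$ such that $H_D$ has infinite index in $H$. Consider the coends of $H_D$ in a Cayley graph of $H$, defined just as
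before. If there are at least two, then the stabilizer of a suitable deep component has codimension one in $H$.

If there is only one, it determines a coend of $H_D$ in $G$ which is fixed by $H_D$. By Theorems \ref{main} and
\ref{core}, the component $D$ contains a deep component $D'$ for $H$ with only one coend. The group $H_{D'}$ is
nontrivial, since $G$ is one-ended, and it fixes a coend. By Lemmas \ref{alternative} and \ref{indicable}, the group
$H$ maps onto $\Z$.
\end{proof}

By Sageev's construction \cite{Sageev}, it follows that $H$ acts on a $CAT(0)$ cube complex without a fixed point. In
particular, no nontrivial subgroup of infinite index in a $PD3$ group has property (T).

\section{Some related questions}\label{questions}

By Theorem \ref{core}, almost coherence of $PD3$ groups is now equivalent to a negative answer to the following
question.

\begin{problem}
Can a finitely generated subgroup of a $PD3$ group have uncountably many coends?
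\end{problem}

The picture to keep in mind is a Heegaard surface which keeps compressing on both sides. Lemma \ref{push} needs one
side to survive, at least up to finite index, at every scale.

If $G$ has infinite abelianization, it splits over a finitely generated subgroup. An edge group of a splitting has at
least two coends, and so is not free. Thus a solution of the next problem, together with Theorem \ref{main}, would
show that such $G$ contains a surface group.

\begin{problem}
Suppose that a $PD3$ group splits. Show that it splits over a finitely generated subgroup which fixes a coend.
\end{problem}

Integer coefficients are essential in section \ref{ranks}, where the derivation $d$ supplies the exponents of
monomials. So our methods do not apply to groups which satisfy duality only over a field.

\begin{problem}
Is there a version of Theorem \ref{main} for $PD3$ groups over $\Q$, allowing torsion?
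\end{problem}

\end{document}
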